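\documentclass{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On Taketa's theorem for characters of $p'$-degree}
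\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $G$ a finite group. Suppose that each nonlinear irreducible character of $G$ of degree prime to $p$ has a multiple induced from a proper subgroup. We prove that $G$ is solvable if $p\geq 5$, and for $p=2,3$ we determine exactly which nonabelian composition factors can occur. The result also holds relative to a normal subgroup. It strengthens a theorem of Le, Moori and Tong-Viet, who impose the condition on all nonlinear irreducible characters.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Apart from algebraic groups and their automorphism groups, the groups considered here are finite, and characters are taken over the complex field. By a classical theorem of Taketa, a group is solvable if all its irreducible characters are monomial. Dornhoff \cite{Dornhoff} and Isaacs \cite{Isaacs84} allowed the inducing characters to come from solvable sections, and K\"onig \cite{Konig} showed that it is enough for a multiple of each irreducible character to be induced in this way. For related work on primitive characters, see Qian \cite{Qian} and Guralnick and Navarro \cite[Lemma~3.3]{GN}.

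Le, Moori and Tong-Viet \cite{LMT} dropped every condition on the inducing character. In their terminology, $\chi\in\Irr(G)$ is \emph{multiply imprimitive}, or \emph{m.i}, if $\lambda^G=m\chi$ for some proper subgroup $H$, some $\lambda\in\Irr(H)$ and some $m\geq1$. For $N\unlhd G$, let $\Irr(G|N)$ be the set of irreducible characters whose kernels do not contain $N$. They proved that $N$ is solvable if all nonlinear members of $\Irr(G|N)$ are m.i \cite[Theorem~1.1]{LMT}.

Solvability can sometimes be detected by the characters of degree prime to a single prime $p$. Berkovich \cite{Berkovich} showed that $G$ is solvable if all of these are linear. For $p\geq5$, Giannelli, Rizo and Schaeffer Fry \cite{GRS} obtained the same conclusion if they have just two degrees. We show that these characters also suffice in the theorem of Le, Moori and Tong-Viet. Put
\begin{align*}
\cE_2&=\{\rL_3(4^f),\ \rU_3(2^{2f+1}) : f\geq1\},\\
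\cE_3&=\{\rL_2(7)\}\cup\{\rL_2(3^f): f\geq2\},\\
\cE_p&=\emptyset\quad\text{for }p\geq5.
\end{align*}

\begin{theorem}\label{main}
Let $p$ be a prime and $N\unlhd G$. Suppose that every nonlinear character of $p'$-degree in $\Irr(G|N)$ is m.i. Then every nonabelian composition factor of $N$ belongs to $\cE_p$. In particular, $N$ is solvable if $p\geq5$.

Conversely, for each $S\in\cE_p$ there is a group with socle $S$ all of whose nonlinear irreducible characters of $p'$-degree are imprimitive.
\end{theorem}

Taking a prime $p\geq5$ that does not divide $|G|$, we recover \cite[Theorem~1.1]{LMT}. For monomial characters only one exception remains.

\begin{corollary}\label{monomial}
Suppose that every character of $p'$-degree in $\Irr(G|N)$ is monomial. Then either $N$ is solvable, or $p=3$ and every nonabelian composition factor of $N$ is $\rL_2(7)$. In particular, a group whose irreducible characters of odd degree are monomial is solvable.
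\end{corollary}

For $p\geq5$, a single character accounts for all nonsolvable normal subgroups at once. This turns Theorem \ref{main} into a necessary and sufficient condition.

\begin{corollary}\label{radical}
Let $p\geq5$ be a prime and $G$ a group.
\begin{itemize}
\item[(i)] The solvable radical of $G$ is the kernel of an irreducible character of $p'$-degree which is not m.i.
\item[(ii)] A normal subgroup $N$ is solvable if and only if every $\chi\in\Irr(G|N)$ of $p'$-degree with $Z(G/\Ker\chi)=1$ is m.i.
\end{itemize}
\end{corollary}

The proof in \cite{LMT} rests on finding, in each nonabelian simple group $S$, a nonlinear irreducible character that extends to $\Aut(S)$ and is not m.i. For $p\geq5$, extendible nonlinear characters of $p'$-degree exist by \cite[Theorem~B]{GRS}. However, they may all be monomial, as happens for $S=\rL_2(p^2)$. We therefore take into account the action of automorphisms on the inducing character.

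Let $S\leq A\leq\Aut(S)$. Call a nonlinear $\theta\in\Irr(S)$ \emph{$A$-rigid} if it extends to $A$ and has the following property: whenever $H$ is a maximal subgroup of $A$ not containing $S$, no $H$-invariant $\mu\in\Irr(H\cap S)$ induces a multiple of $\theta$. An extendible nonlinear character that is not m.i is clearly $A$-rigid.

\begin{theorem}\label{simple}
Let $p$ be a prime, let $S\notin\cE_p$ be a nonabelian simple group, and let $S\leq A\leq\Aut(S)$. Then $S$ has an $A$-rigid character of $p'$-degree.
\end{theorem}

Section \ref{reduction} contains the reduction to Theorem \ref{simple}, which refines the one in \cite{LMT}. Theorem \ref{simple} is proved in Sections \ref{Lie}--\ref{spor}, using the classification of finite simple groups. The main case is that of groups of Lie type in characteristic $p$, where the Steinberg character is not available. There we control the inducing subgroup by summing character values over the unipotent elements. The results above are deduced in Section \ref{proofs}.

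\medskip
\noindent{\bf Notation.} We write $\Irr_{p'}(G)$ for the set of irreducible characters of $p'$-degree, and $n_p$ for the $p$-part of an integer $n$. For $S\leq G$ we put $\Aut_G(S)=N_G(S)/C_G(S)$. Conjugacy classes of sporadic groups are named as in \cite{atlas}, and our reference for character theory is \cite{Isaacs}.

\section{Reduction to almost simple groups}\label{reduction}

If $\mu^G$ is a multiple of $\theta\in\Irr(G)$, where $\mu\in\Irr(M)$ and $M\leq K\leq G$, then each constituent of $\mu^K$ also induces a multiple of $\theta$. Thus an m.i character always arises from a maximal subgroup. Part (i) of the next lemma is taken from \cite[Lemma~2.2]{LMT}.

\begin{lemma}\label{basic}
Let $M<G$, $\mu\in\Irr(M)$ and $\theta\in\Irr(G)$, with $\mu^G=m\theta$.
\begin{itemize}
\item[(i)] We have $|G:M|\mu(1)=m\theta(1)$ and $m^2\leq|G:M|$.
\item[(ii)] If $K$ is a union of conjugacy classes of $G$, then
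\[\sum_{x\in K}\frac{\theta(x)}{\theta(1)}=\sum_{x\in K\cap M}\frac{\mu(x)}{\mu(1)}.\]
\item[(iii)] If $\theta(g)\neq0$, then $g$ fixes at least $|G:M|/\theta(1)$ cosets of $M$. In particular, $g^G$ meets $M$ and $|G:M|\leq\theta(1)|C_G(g)|$.
\item[(iv)] Let $\ell$ be a prime. If $\ell\nmid\theta(1)$, then $\theta$ vanishes on no $\ell$-element. If $\ell$ divides $|G|/\theta(1)$, then $\ell$ divides $|M|$.
\item[(v)] If $g\notin M$, then $gM$ contains a conjugate of $g$ other than $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Frobenius reciprocity gives $m\mu(1)\leq\theta(1)$, and (i) follows by comparing degrees. For (ii), apply reciprocity to the characteristic function of $K$.

In (iii) we may replace $g$ by another generator of $\la g\ra$, and so assume that $|\theta(g)|\geq1$. The proportion of cosets fixed by $g$ is $|g^G\cap M|/|g^G|$, which is at least $1/\theta(1)$ by (ii). The number of fixed cosets is $|C_G(g)||g^G\cap M|/|M|\leq|C_G(g)|$.

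The value of $\theta$ at an $\ell$-element is congruent to $\theta(1)$ modulo a prime ideal over $\ell$. If $\ell\nmid|M|$, then $\theta$ vanishes on all nontrivial $\ell$-elements, so $|G|_\ell$ divides $\theta(1)$. This proves (iv).

Finally, let $V$ afford $\mu$. The class sum of $g$ acts as a scalar on $\mathbb{C}G\otimes_{\mathbb{C}M}V$, so it preserves $1\otimes V$. If $g^G\cap gM=\{g\}$, then the image of $1\otimes v$ has component $g\otimes v$ in $g\otimes V$, a contradiction.
\end{proof}

\begin{lemma}\label{homogeneous}
Let $X\unlhd G$, and let $\chi\in\Irr(G)$ restrict irreducibly to $X$. If $\lambda^G=m\chi$ with $\lambda\in\Irr(H)$, then $G=HX$ and $\lambda_{H\cap X}$ is homogeneous.
\end{lemma}

\begin{proof}
A constituent of $\lambda^{HX}$ induces a multiple of $\chi$, so it equals the irreducible character $\chi_{HX}$. By reciprocity $(\chi_{HX})^G=\chi$, whence $HX=G$. Now let $I$ be the inertia group in $H$ of a constituent of $\lambda_{H\cap X}$. Applying the first assertion to the Clifford correspondent of $\lambda$ gives $G=IX$. Since $H\cap X\leq I$, we obtain $I=H$.
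\end{proof}

\begin{proposition}\label{reduce}
Let $G\neq1$ have trivial solvable radical. Suppose that each simple factor $S$ of its socle has an $\Aut_G(S)$-rigid character of $p'$-degree. Then $G$ has a faithful character in $\Irr_{p'}(G)$ that is not m.i.
\end{proposition}

\begin{proof}
Let $X$ be the socle. From each $G$-orbit of simple factors choose one factor $S$, extend a rigid character of $p'$-degree to $N_G(S)/C_G(S)$, and tensor induce from $N_G(S)$ to $G$. Let $\chi$ be the product of the characters so obtained. Then $\chi_X$ is a direct product of rigid characters, one for each simple factor. Hence $\chi_X$ is irreducible and faithful, and $\chi\in\Irr_{p'}(G)$ is faithful.

Suppose that $\lambda^G=m\chi$, with $\lambda\in\Irr(H)$ and $H$ maximal. By Lemma \ref{homogeneous}, $G=HX$, so some simple factor $S$ is not contained in $H$. Let $\theta$ be the constituent of $\chi_S$, and put $M=H\cap S$. By Mackey's formula, $(\lambda_M)^S$ is a multiple of $\theta$. In particular $M\neq1$.

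Let $K$ be any $N_H(S)$-invariant subgroup with $M\leq K<S$. Its $H$-conjugates lie in distinct simple factors. Their product $K^*$ is normalized by $H$ but not by $S$, so $H=N_G(K^*)$. It follows that $K=M=N_S(M)$, and that $M$ is a direct factor of $H\cap X=N_X(M^*)$. By Lemma \ref{homogeneous}, $\lambda_M$ is therefore a multiple of a single $\mu\in\Irr(M)$, which is $N_H(S)$-invariant.

Let $H_1$ be the image of $N_H(S)$ in $A=\Aut_G(S)$. Then $A=H_1S$, and $H_1\cap S=M$ because $N_S(M)=M$. The previous paragraph also shows that $H_1$ is maximal in $A$. The pair $(H_1,\mu)$ contradicts the rigidity of $\theta$.
\end{proof}

\section{Simple groups of Lie type}\label{Lie}

The Tits group is left to Section \ref{spor}, and the groups $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as $\rL_2(9)$, $\rU_3(3)$ and $\rL_2(8)$. Until the last proposition of this section, $p$ is the defining characteristic of $S$.

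Write $S=O^{p'}(\tS)$ with $\tS=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type. Let $\Phi$ be its root system, $\Delta$ a base and $W$ the Weyl group. Put $r=|\Delta|$ and $e=|\Phi|/2$. Let $\mathcal D$ be the group of abstract automorphisms of $\bG$ generated by the standard Frobenius map $F_p$ and the graph automorphisms, including the exceptional ones. We may assume that $F\in\mathcal D$, and then
\[\Aut(S)=\tS\rtimes \big(C_{\mathcal D}(F)/\la F\ra\big)\]
by \cite[\S2.5]{GLS}. Fix $S\leq A\leq\Aut(S)$, and write $A\tS=\tS\rtimes\Gamma$ with $\Gamma=\Sigma/\la F\ra$.

Each $\sigma\in\mathcal D$ acts on $\mathbb{R}\Phi$ as $c(\sigma)\tau(\sigma)$, where $c(\sigma)$ is a power of $\sqrt p$ and $\tau(\sigma)$ is an isometry preserving the fundamental chamber. Put $q=c(F)$, and let $q_0>1$ generate the cyclic group $c(\Sigma)$. Thus $q$ is irrational for the Suzuki and Ree groups.

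The dual group $\bG^*$ is simply connected, with maximal torus $\bT^*=\mathbb{Z}\Phi\otimes\overline{\mathbb{F}}_p^{\times}$. For $s\in\bT^*$, put $\Phi(s)=\{\alpha\in\Phi:\alpha^\vee(s)=1\}$. Let $\cU$ be the set of $p$-elements of $S$, and $\cR\subseteq\cU$ the set of regular unipotent elements. We use the following standard facts; see \cite[Chapters~5--8]{Carter} and \cite[Chapters~8, 9, 13, 14]{DM}, and \cite[\S2]{NTT} for the action of automorphisms.

\begin{itemize}
\item[(F1)] The $F$-stable $W$-orbits in $\bT^*$ label the Lusztig series of $\tS$. The series of $s$ contains a unique semisimple character $\chi_s$. Its degree is the $p'$-part of the size of the corresponding class of $\bG^{*F}$. An element $\sigma\in C_{\mathcal D}(F)$ fixes $\chi_s$ if and only if it stabilizes $Ws$. The analogous statements hold for stable standard Levi subgroups, and Harish-Chandra induction respects Lusztig series.
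\item[(F2)] The characters $\hat z$ of $\tS/S$ are indexed by $z\in Z(\bG^*)^F$, and $\hat z\chi_s=\chi_{sz}$.
\item[(F3)] Alvis--Curtis duality $D$ permutes $\Irr(\tS)$ up to sign, and
\[\sum_{u\in\cU}\chi(u)=q^e(D\chi)(1)\qquad(\chi\in\Irr(\tS)).\]
Moreover, $(D\chi_s)(1)=\pm q^{|\Phi(s)|/2}\chi_s(1)$.
\item[(F4)] The dual $\Xi$ of the Gelfand--Graev character is the sum of the semisimple characters, each with coefficient $\pm1$. Its Harish-Chandra restriction to a Levi subgroup $L$ is the corresponding function $\Xi_L$.
\item[(F5)] We have $|\cU|=q^{2e}$ and $|\cR|=|\tS|/q^r$. The average of $\chi_s$ on $\cR$ is $\pm1$. Each element of $\cR$ lies in a unique Borel subgroup.
\end{itemize}

For irreducible induction from a parabolic subgroup, the next lemma is due to Hiss, Husen and Magaard \cite[Chapter~7]{HHM}.

\begin{lemma}\label{Op}
Let $M\leq S$ and $\mu\in\Irr(M)$. If the irreducible constituents of $\mu^S$ are all conjugate under $\Aut(S)$, then $O_p(M)\leq\Ker\mu$.
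\end{lemma}

\begin{proof}
Conjugate characters have the same sum over $\cU$. By (F3) and Clifford's theorem, this sum is nonzero for every irreducible character of $S$. Hence
\[0\neq\sum_{u\in\cU}\mu^S(u)=|S:M|\sum_{u\in\cU\cap M}\mu(u).\]
Now $\cU\cap M$ is a union of cosets of $O_p(M)$. If $O_p(M)\nleq\Ker\mu$, then $\mu$ sums to zero on each of these cosets.
\end{proof}

Up to and including Proposition \ref{defining}, we assume that
\begin{equation}\label{assumption}
S\not\cong\rL_2(3^f),\quad\text{and}\quad q_0\neq2\ \text{ if }S\in\cE_2.
\end{equation}
As in \cite{GRS}, we obtain an invariant character from a semisimple class defined over a subfield. Choose $s\in\bT^*$ as follows.

\begin{itemize}
\item[(1)] If $\Phi=A_{n-1}$ with $n\geq3$ and $\tau(\Sigma)=1$, let $s\in\SL_n$ have eigenvalues $a,a^{q_0},\dots,a^{q_0^{n-1}}$, where $a$ has order $(q_0^n-1)/(q_0-1)$.
\item[(2)] If $\Phi=G_2$, let $s$ have order $3$ and centralizer of type $A_2$ when $p\neq3$, and let $s$ be an involution, with centralizer of type $A_1A_1$, when $p=3$. If $\Phi=F_4$ and $q_0\notin\mathbb{Z}$, let $s$ have order $3$ and centralizer of type $A_2A_2$.
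\item[(3)] If $\Phi=C_2$ and $q_0\notin\mathbb{Z}$, let $s$ be regular of order $5$.
\item[(4)] In all other cases $q_0$ is an integer. Let $s=\beta\otimes a$, where $a$ has order $q_0+1$ and $\beta$ is the highest short root. If there is only one root length, all roots count as short.
\end{itemize}

For a short root $\gamma$ and a root $\alpha\neq\pm\gamma$ we have $|\la\gamma,\alpha^\vee\ra|\leq1$. So in case (4), $\Phi(\gamma\otimes a)$ consists of the roots orthogonal to $\gamma$. In every case $s$ is noncentral. Put $\chi=\chi_s$ and $\theta=\chi_S$.

\begin{lemma}\label{extend}
The characters $\hat z\chi$, for $z\in Z(\bG^*)^F$, lie in distinct Lusztig series. The character $\theta$ is irreducible and nonlinear, has $p'$-degree, and extends to $A$.
\end{lemma}

\begin{proof}
Suppose that $sz\in Ws$ with $1\neq z\in Z(\bG^*)^F$. In cases (2) and (3) the center is trivial. In case (1), the order of $a$ divides $n(q_0^i-1)$ for some $0<i<n$. This contradicts Zsigmondy's theorem unless $(q_0,n)=(2,6)$, and in that case it is false by inspection.

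In case (4), there is a short root $\gamma\neq\beta$ such that $q_0+1$ divides $\la\beta-\gamma,\alpha^\vee\ra$ for every root $\alpha$. Taking $\alpha=\beta$, we find that either $q_0=3$ and $\gamma=-\beta$, or $q_0=2$ and $\la\gamma,\beta^\vee\ra=-1$. In the first event, all roots other than $\pm\beta$ are orthogonal to $\beta$, so $\Phi=A_1$. In the second, only $\pm\beta,\pm\gamma$ lie outside the hyperplane $(\beta-\gamma)^\perp$. The roots outside a hyperplane span $\mathbb{R}\Phi$, so $r=2$ and $|\Phi|\leq6$. Thus $\Phi=A_2$, and $S\in\cE_2$ because $z\neq1$. Both events are excluded by \eqref{assumption}. By (F1) and (F2), it remains only to prove that $\theta$ extends.

The orbit $Ws$ is $\Sigma$-stable. This is clear in case (1). In cases (2) and (3), the given properties determine the class of $s$. In case (4), $\sigma$ sends $s$ to $s^{c(\sigma)}=s^{\pm1}$, and the reflection in $\beta$ inverts $s$. So $\chi$ is $\Gamma$-invariant. We show that it extends to $\tS\Gamma$, using the Gelfand--Graev character as in \cite{Spath}.

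We may assume that $\Gamma$ is not cyclic, so that $F$ is split and $\Phi$ has one root length. Let $U$ be the standard Sylow $p$-subgroup, and fix a nontrivial character $\psi$ of the additive group $\mathbb{F}_p$. For $J\subseteq\Delta$, define a linear character of $U$ by
\[\psi_J(u)=\prod_{\alpha\in J}\psi(\mathrm{Tr}_{\mathbb{F}_q/\mathbb{F}_p}u_\alpha),\]
where the $u_\alpha$ are the simple root coordinates of $u$. Then $\Xi=\sum_J(-1)^{|J|}\psi_J^{\tS}$. The group $\Gamma$ permutes the $\psi_J$ as it permutes the sets $J$, and $\psi_J$ extends to $U\rtimes\Gamma_J$. Inducing these extensions, one for each orbit, shows that $\Xi$ is the restriction of a generalized character of $\tS\Gamma$. Since $[\Xi,\chi]=\pm1$, the numbers $\eta(1)/\chi(1)$, for $\eta\in\Irr(\tS\Gamma)$ over $\chi$, have greatest common divisor $1$. The order of the obstruction in $H^2(\Gamma,\mathbb{C}^\times)$ to extending $\chi$ divides each of them, so the obstruction is trivial.
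\end{proof}

We first treat parabolic subgroups. The centralizer condition appearing in the proof is the one used in \cite{HHM} for imprimitive characters.

\begin{lemma}\label{parabolic}
Let $P$ be a proper parabolic subgroup of $S$, and suppose that $A=SH$ with $H=N_A(P)$. Then no $H$-invariant $\mu\in\Irr(P)$ induces a multiple of $\theta$.
\end{lemma}

\begin{proof}
Suppose that $\mu^S=m\theta$. We may assume that $P$ is standard, of type $J\subsetneq\Delta$. Let $\tP=N_{\tS}(P)$, with Levi subgroup $L=\bL^F$. Since $A=SH$, the set $J$ is $\Sigma$-stable and $\tP H=\tP\Gamma$.

Choose $\nu\in\Irr(\tP)$ over $\mu$ and under $\chi$. By Lemma \ref{Op}, $\nu$ is inflated from $L$, so the constituents of $\nu^{\tS}$ lie in one Lusztig series. But $\nu^{\tS}$ is a summand of $\mu^{\tS}=m\sum_z\hat z\chi$. By Lemma \ref{extend}, it is a multiple of $\chi$. Since $[\nu^{\tS},\Xi]=[\nu,\Xi_L]\in\{0,\pm1\}$, we have $\nu^{\tS}=\chi$, and $\nu$ is the semisimple character of $L$ attached to some $t\in Ws$.

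Now $(\nu_P)^S=\theta$, so $\nu_P=\mu$. The characters of $\tP$ over $\mu$ are the $\hat z\nu$, and they induce the distinct characters $\hat z\chi$. Thus $\nu$ is determined by $\mu$ and $\chi$. It is therefore fixed by $H$, and hence by $\Gamma$.

Let $t'\in\bL^{*F}$ represent the class of $t$. The equation $\chi(1)=|\tS:\tP|\nu(1)$ says that $C_{\bG^*}(t')^F$ and its split Levi subgroup $C_{\bL^*}(t')^F$ have orders with the same $p'$-part. The corresponding parabolic subgroup has index $1$, so $C_{\bG^*}(t')\leq\bL^*$. We have shown that
\begin{equation}\label{Levi}
\Phi(t)\subseteq\Phi_J\qquad\text{and}\qquad W_Jt\ \text{ is $\Sigma$-stable.}
\end{equation}

In case (1), the eigenvalues of $t$ in each diagonal block of $\bL^*$ are closed under taking $q_0$th powers. So there is only one block, contrary to $J\neq\Delta$. In case (2), $\Phi(t)$ has rank $r$, contrary to \eqref{Levi}. In case (3), $J=\emptyset$, so $\Sigma$ fixes $t$. Then $5$ divides $q_0^2-1$, which is impossible since $q_0^2$ is an odd power of $2$.

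In case (4), write $t=\gamma\otimes a$ with $\gamma$ a short root. We claim that $\gamma=\pm\beta$ and that $J$ is orthogonal to $\gamma$. Unless $\Phi=A_{n-1}$ with $n\geq3$, the root $\beta$ is a multiple of a fundamental weight. Then $\Phi(t)$ spans $\gamma^\perp$, and hence so does $J$. One of $\pm\gamma$ is then dominant, which gives the claim. If $\Phi=A_{n-1}$ with $n\geq3$, then $t$ has eigenvalues $a,a^{-1},1,\dots,1$. By \eqref{Levi}, the eigenvalue $1$ occurs in just one block of $\bL^*$. Some element of $\Sigma$ reverses the order of the blocks, so this is the middle block. The block sizes are therefore $1,n-2,1$, and the claim holds again.

Consequently $W_Jt=\{t\}$. But an element $\sigma\in\Sigma$ with $c(\sigma)=q_0$ sends $t$ to $t^{-1}\neq t$, contrary to \eqref{Levi}.
\end{proof}

\begin{lemma}\label{nonparabolic}
No multiple of $\theta$ is induced from a nonparabolic maximal subgroup of $S$.
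\end{lemma}

\begin{proof}
Suppose that $\mu^S=m\theta$, where $\mu\in\Irr(M)$ and $M$ is such a subgroup. Put $b=e+|\Phi(s)|/2$. Then the following hold.
\begin{itemize}
\item[(a)] $M$ meets every class of $p$-elements of $S$.
\item[(b)] $|S:M|_p^2\leq|S:M|$.
\item[(c)] $|\cU\cap M|\geq q^b$, and if equality holds then $\cU\cap M\subseteq\Ker\mu$.
\end{itemize}
Indeed, (a) follows from Lemma \ref{basic}(iii) and (iv). Part (b) follows from Lemma \ref{basic}(i), since $|S:M|_p$ divides $m$. By Lemma \ref{basic}(ii) and (F3),
\[\sum_{u\in\cU\cap M}\mu(u)/\mu(1)=\pm q^b.\]
Each term has absolute value at most $1$ and the identity contributes $1$, which gives (c). We have $b\geq e$ always, and we shall need these values:
\[
\begin{array}{c|ccc}
\Phi&B_r\ (r\geq3)&C_r\ (r\geq3)&D_r\ (r\geq4)\\\hline
b&2r^2-2r+1&2r^2-4r+5&2r^2-6r+7
\end{array}
\]
\[
\begin{array}{c|ccccc}
\Phi&G_2&F_4&E_6&E_7&E_8\\\hline
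b&9\ (8\text{ if }p=3)&33\ (30\text{ if }q_0\notin\mathbb{Z})&51&93&183
\end{array}
\]

\smallskip
{\bf Case 1.} $S$ is exceptional, including the Suzuki and Ree groups and ${}^3D_4(q)$. By (c), $|M|^3\geq|S|_p^3>|S|$. The maximal subgroups with this property are listed in \cite{AB}. Comparing their orders with $q^b$ leaves only the following.
\begin{itemize}
\item $M=F_4(q)$ in $E_6(q)$ or ${}^2E_6(q)$. Here $|\cU\cap M|=q^{48}$, contrary to (c).
\item $M$ has type $B_4(q)$, or $C_4(q)$ with $p=2$, in $F_4(q)$. Here $|\cU\cap M|=q^{32}$, so $b=30$ and $p=2$. But $S$ has elements of order $16$ and $M\cong\Sp_8(q)$ does not, contrary to (a).
\item $M=\SL_3(q).2$ or $\SU_3(q).2$ in $G_2(q)$, with $p=3$. Here $|\cU\cap M|=q^6$, contrary to (c).
\item $M=\mathrm{J}_2$ in $G_2(4)$. The index is $2^5\cdot13$, contrary to (b).
\end{itemize}

\smallskip
{\bf Case 2.} $S$ is orthogonal of dimension $n\geq7$, with $q$ odd if $n$ is odd. If $n$ is odd, then by (a) some element of $M$ has a single Jordan block. If $n$ is even, then $M$ has unipotent elements of Jordan types $(n-1,1)$ and $(n-3,3)$ for odd $p$, and of types $(n-2,2)$ and $(n-4,4)$ for $p=2$. So $M$ stabilizes no proper nonzero nondegenerate subspace.

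Let $p=2$, let $Q$ be the quadratic form, and let $u$ have type $(n-4,4)$. A vector fixed by $u$ has the form $v=uw+w$ with $w\in\mathrm{Im}(u-1)$. Then $Q(v)=(uw,w)=(v,w)=0$. Thus $M$ fixes no nonsingular point either. As $M$ is not parabolic, it is irreducible. Since (a) is preserved by automorphisms, $M$ is also not the image of a reducible subgroup under triality.

By \cite[Chapter~4]{KL}, the remaining geometric maximal subgroups have order less than $q^b$. By Liebeck's bound \cite[Theorem~5.2.4]{KL}, a nongeometric one has order at most $\max\{q^{3n},(n+2)!\}$, which is less than $q^b$ for $n\geq11$. For $7\leq n\leq10$, the tables in \cite[Chapter~8]{BHR} leave only
\[G_2(q)<\Omega_7(q),\quad \rA_9<\Omega_8^+(2),\quad \Omega_8^+(2)<\mathrm{P}\Omega_8^+(3),\quad \rA_{12}<\Omega_{10}^-(2).\]
The first has $q^{12}<q^{13}$ unipotent elements, contrary to (c). The others have indices $2^6\cdot15$, $3^7\cdot13$ and $2^{11}\cdot51$, contrary to (b).

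\smallskip
{\bf Case 3.} $S=\rL_2(q)$, where $p\neq3$. As $p$ divides $|M|$, Dickson's list shows that $M$ is a subfield subgroup, or that $p=2$ and $M$ is dihedral of order $2(q\pm1)$.

In the dihedral case, $\mu$ does not vanish on involutions, so it is linear. A nontrivial $g\in M$ of odd order fixes just one coset of $M$, so $m\theta(g)=\mu(g)=1$. Hence $m=1$, and $\theta(1)=|S:M|$ is even, a contradiction.

If $M$ is defined over $\mathbb{F}_{q_1}$, then (c) gives $q=q_1^2$ and $\cU\cap M\subseteq\Ker\mu$. Since $\mu\neq1_M$, it follows that $q$ is odd, $M=\mathrm{PGL}_2(q_1)$ and $\mu(1)=1$. Then $m\theta(1)=q_1(q+1)/2$ is odd, whereas $\theta(1)=q\pm1$ is even.

\smallskip
{\bf Case 4.} $S$ is linear, unitary or symplectic, of dimension $n\geq3$.

We first exclude $M=\GO_n^\pm(q)$ in $S=\Sp_n(q)$, with $q$ even. Let $M$ be the stabilizer of the quadratic form $Q$. The transvections of $S$ are the maps $t_w:x\mapsto x+(x,w)w$ with $w\neq0$, and $t_w$ sends $Q$ to $Q+(1+Q(w))(\,\cdot\,,w)^2$. Take $v\neq0$ with $Q(v)=0$, so that $t_v\notin M$. If $t_wM=t_vM$, then $v=\sqrt{1+Q(w)}\,w$. This forces $Q(w)=0$ and $w=v$, contrary to Lemma \ref{basic}(v). The argument does not depend on $\theta$, so it also excludes the images of these subgroups under $\Aut(S)$.

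Let $\widehat M$ be the preimage of $M$ in $\SL_n(q)$, $\SU_n(q)$ or $\Sp_n(q)$. By (a), it contains a transvection and a unipotent element with a single Jordan block. As $M$ is not parabolic, the latter element shows that $\widehat M$ is irreducible. The transvection shows that it is absolutely irreducible. Let $V$ be the natural module over $\overline{\mathbb{F}}_p$.

Suppose that $\widehat M$ permutes the summands of $V=V_1\oplus\dots\oplus V_k$, where $k>1$. An element with a single Jordan block permutes them cyclically, so $k$ is a power of $p$. If $S$ is symplectic and $n=4$, then $p=2$, and by \cite[Table~8.14]{BHR} some automorphism takes $M$ to $\GO_4^\pm(q)$, which has been excluded. Otherwise choose a unipotent $u\in\widehat M$ of type $(n-d,1^d)$, with $d=2$ if $S$ is symplectic and $d=1$ if not. On the span of a cycle of $u$ of length $j$ on the summands, every Jordan block has size divisible by $j$. Since $n-d>n/2$, there is exactly one nontrivial cycle, say of length $j<k$, and its span has dimension $n-d$. As $j$ and $k$ are powers of $p$, we have $j\leq k/2$. Thus $n-d\leq n/2$, a contradiction.

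So $\widehat M$ is primitive on $V$. The normal subgroup $M_0$ generated by its transvections is homogeneous on $V$, and hence irreducible. By the classification of irreducible groups generated by transvections \cite[Theorem~II]{Kantor}, as restated in \cite[\S1]{Eberhard}, $M_0$ is one of the following:
\begin{itemize}
\item[($\alpha$)] $\SL_n(q_1)$, $\SU_n(q_1)$ or $\Sp_n(q_1)$ in its natural representation;
\item[($\beta$)] $\GO_n^\pm(q_1)$, $\rS_{n+1}$ or $\rS_{n+2}$, with $p=2$ and $n$ even;
\item[($\gamma$)] a monomial group $C_h^{\,n-1}\rtimes\rS_n$, with $p=2$ and $h>1$ odd;
\item[($\delta$)] $3.\rA_6<\SL_3(4)$ or $3.\rU_4(3).2<\SL_6(4)$.
\end{itemize}

In ($\delta$), the tables of \cite{BHR} give $(S,M)=(\rL_3(4),\rA_6)$ or $(\rU_6(2),\rU_4(3).2)$. The indices $2^3\cdot7$ and $2^7\cdot11$ contradict (b). In ($\gamma$), the diagonal subgroup is characteristic in $M_0$ unless $n=h=3$, so primitivity forces $n=h=3$. Then $M_0=\SU_3(2)'$ and $M\leq\mathrm{PGU}_3(2)$. In this event $q\geq4$, and we put $q_1=2$.

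If $M_0$ preserves a symplectic form, then so does every $p$-element of $\widehat M$, because the form is unique up to scalars. Then $\widehat M$ has no unipotent element of type $(n-1,1)$, and (a) shows that $S$ is symplectic. This applies in ($\beta$). If $M_0$ preserves a quadratic form, then $M=\GO_n^\pm(q)$ by maximality, which has been excluded. For $n=4$, the groups $\rS_5$ and $\rS_6$ are $\GO_4^-(2)$ and $\Sp_4(2)$. For the symmetric groups with $n\geq6$, (c) gives $q^b\leq(n+2)!$, so $q=2$ and $n\leq8$. Since $\rS_8=\GO_6^+(2)$, only $\rS_{10}<\Sp_8(2)$ remains. Its index $2^8\cdot51$ contradicts (b).

In all remaining cases, the $p$-elements of $M$ lie in a classical group with root system $\Phi$ and field parameter $q_1$, where $q_1^2\leq q$. Thus $|\cU\cap M|\leq q_1^{2e}\leq q^e\leq q^b$. By (c), equality holds throughout and $\cU\cap M\subseteq\Ker\mu$. Lemma \ref{basic}(ii) and (F5) now give
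\[|\cR|/\theta(1)=|\cR\cap M|.\]
In both groups, the regular unipotent elements are those with a single Jordan block. By (F5), the two sides have $p$-parts $q^{e-r}$ and $q_1^{e-r}$. As $e>r$, this is the final contradiction.
\end{proof}

\begin{proposition}\label{defining}
Under assumption \eqref{assumption}, $\theta$ is an $A$-rigid character of $p'$-degree.
\end{proposition}

\begin{proof}
In view of Lemma \ref{extend}, suppose that $H$ is maximal in $A$, that $M=H\cap S<S$, and that an $H$-invariant $\mu\in\Irr(M)$ induces a multiple of $\theta$. By Lemma \ref{basic}(iii) and (iv), $M$ contains a regular unipotent element $u$. Every parabolic subgroup containing $M$ contains the unique Borel subgroup containing $u$. Hence there is a smallest such parabolic subgroup $P$, and $H$ normalizes it. By Lemma \ref{nonparabolic}, $P\neq S$. So $H=N_A(P)$ and $M=P$, contrary to Lemma \ref{parabolic}.
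\end{proof}

\begin{proposition}\label{LieType}
The conclusion of Theorem \ref{simple} is true when $S$ is of Lie type.
\end{proposition}

\begin{proof}
Now $p$ is arbitrary. Regard $\rL_2(5)$, $\rL_2(7)$ and $\mathrm{PSp}_4(3)$ as the groups $\rL_2(4)$, $\rL_3(2)$ and $\rU_4(2)$ of characteristic $2$. If $p$ is the characteristic, apply Proposition \ref{defining}.

Otherwise the Steinberg character has $p'$-degree. It extends to $\Aut(S)$, and by \cite[Lemma~3.8]{LMT} it is not m.i unless $S=\rL_3(2)$. In that case $p\geq5$, since $S\in\cE_3$. The character of degree $6$ then extends to $\Aut(S)$. It is not m.i by Lemma \ref{basic}(iv), as no proper subgroup of $S$ has order divisible by $14$.
\end{proof}

\section{Alternating groups}\label{alt}

\begin{proposition}\label{alternating}
The conclusion of Theorem \ref{simple} is true when $S=\rA_n$ with $n\geq7$.
\end{proposition}

\begin{proof}
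Let $f_i$ count the $i$-cycles of a permutation. The characters of $\rS_n$ labeled by $(n-2,2)$ and $(n-2,1,1)$ restrict to the irreducible characters
\[\theta_1=\tfrac12f_1(f_1-3)+f_2,\qquad\theta_2=\tfrac12(f_1-1)(f_1-2)-f_2\]
of $S$. Their degrees are consecutive integers, so one of them is prime to $p$. It suffices to show that neither is m.i. Suppose that a multiple of $\theta_i$ is induced from $M<S$. The character $\theta_i$ is nonzero on the following cycle types:
\[
\begin{array}{c|c|c}
&n\text{ even}&n\text{ odd}\\\hline
\theta_1&(n-1,1),\ (n-2,2)&(n-2,1,1),\ (n-4,2,2),\ (n-4,3,1)\\
\theta_2&(n-3,3),\ (n-4,4)&(n)
\end{array}
\]
Thus $M$ contains elements of these types. In each case no $k$ with $0<k<n$ is a sum of cycle lengths for all the listed types, so $M$ is transitive.

At a $3$-cycle $g$, the ratios $\theta_i(g)/\theta_i(1)$ are
\[\frac{n-6}{n}\qquad\text{and}\qquad\frac{(n-4)(n-5)}{(n-1)(n-2)}.\]
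So $M$ contains a $3$-cycle, and by Jordan's theorem it is imprimitive, say with blocks of size $a$, where $2\leq a\leq n/2$. Then $n\geq8$, and both ratios are at least $1/4$. By Lemma \ref{basic}(ii), at least a quarter of all $3$-cycles lie in $M$. But each of these is supported in one block, so their proportion is at most
\[\frac{(a-1)(a-2)}{(n-1)(n-2)}<\frac14.\qedhere\]
\end{proof}

\section{Sporadic groups and the Tits group}\label{spor}

\begin{table}
\caption{Characters of sporadic groups that are not m.i}\label{table}
\footnotesize
\begin{tabular}{l|ll|ll}
\hline
$S$&$\theta(1)$&conditions&$\theta(1)$&conditions\\\hline
$\mathrm{M}_{11}$&16&$11$&45&$8A,11$\\
$\mathrm{M}_{12}$&54&$10A,11$&55&$3A,3B,8A,8B$\\
$\mathrm{J}_1$&76&$7,11$&77&$5,19$\\
$\mathrm{M}_{22}$&21&$8A,11$&55&$8A,7$\\
$\mathrm{J}_2$&63&$5A,5C,8A$&160&$5,7$\\
$\mathrm{M}_{23}$&22&$7,23$&45&$7,23$\\
$\mathrm{HS}$&22&$7A[7],5A,5B$&175&$2A,2B,11$\\
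$\mathrm{J}_3$&324&$17,19$&1615&$8A[8]$\\
$\mathrm{M}_{24}$&23&$11A[11],2A,2B$&45&$2A,2B,23$\\
$\mathrm{McL}$&22&$7A[14],5A,5B$&5103&$5A,5B,11$\\
$\mathrm{He}$&1275&$8A[16],7A,7C$&6272&$7,17$\\
$\mathrm{Ru}$&783&$16A[16],7$&45500&$29A[29]$\\
$\mathrm{Suz}$&143&$9A[54]$&248832&$11,13$\\
$\mathrm{O'N}$&10944&$11,31$&116963&$4A,5,19$\\
$\mathrm{Co}_3$&23&$11A[22],3A,3B,3C$&275&$9A,23$\\
$\mathrm{Co}_2$&23&$11A[11]$&275&$9A,23$\\
$\mathrm{Fi}_{22}$&78&$11A[22]$&1360800&$11,13$\\
&1001&$16A[32],3A,3B,3C,3D$&&\\
$\mathrm{HN}$&16929&$25A[25]$&3200000&$11,19$\\
$\mathrm{Ly}$&120064&$31A[31]$&53765625&$7,67$\\
$\mathrm{Th}$&248&$19A[19]$&30875&$31A[31]$\\
$\mathrm{Fi}_{23}$&5083&$27A[27]$&504627200&$17,23$\\
$\mathrm{Co}_1$&299&$11A[66]$&673750&$13,23$\\
$\mathrm{J}_4$&1333&$23A[23]$&1776888&$31A[31]$\\
$\mathrm{Fi}_{24}'$&8671&$17A[17]$&1603525&$23,29$\\
$\mathrm{B}$&4371&$19A[38]$&$2^{39}\cdot11\cdot19\cdot23$&$31,47$\\
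$\mathrm{M}$&196883&$41A[41]$&$5^9\cdot7^6\cdot11^2\cdot17\cdot19$&$59,71$\\
${}^2F_4(2)'$&325&$16A,3$&1728&$10A,13$\\\hline
\end{tabular}
\end{table}

\begin{proposition}\label{sporadic}
The conclusion of Theorem \ref{simple} is true when $S$ is sporadic or the Tits group.
\end{proposition}

\begin{proof}
For each degree in Table \ref{table}, $S$ has an irreducible character $\theta$ of that degree which extends to $\Aut(S)$; see \cite{atlas}. Many of these characters are taken from \cite{BCLP} and \cite{LMT}. The degrees listed for a given group have greatest common divisor $1$, so it suffices to show that no such $\theta$ is m.i.

Suppose that $\mu^S=m\theta$, where $\mu\in\Irr(M)$ and $M$ is maximal. By Lemma \ref{basic}(iii) and (iv), the entries beside $\theta(1)$ impose the following conditions.
\begin{itemize}
\item A listed prime divides $|S|/\theta(1)$, so it divides $|M|$.
\item The character $\theta$ is nonzero on each listed class, so $M$ meets that class. Except for the two entries $10A$, the nonvanishing is automatic, since the element order is a prime power coprime to $\theta(1)$.
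\item A number $[c]$ is the centralizer order of the preceding class, so $|S:M|\leq c\,\theta(1)$.
\end{itemize}
We compare these conditions with the maximal subgroups given in \cite{atlas} and \cite[Chapter~5]{Wilson}, using also \cite[Table~10.6]{LPS} for the Monster. Only two possibilities remain.

The first is $S=\mathrm{M}_{11}$, with $\theta(1)=16$ and $M=\rL_2(11)$ of index $12$. Lemma \ref{basic}(i) gives $m=3$ and $\mu(1)=4$. But $M$ has no irreducible character of degree $4$.

The second is $S={}^2F_4(2)'$, with $\theta(1)=325$ and $M$ of index $2925$. By Lemma \ref{basic}(iii), an element of order $16$ fixes at least nine cosets of $M$. These cosets correspond to the parabolic subgroups of one type in ${}^2F_4(2)$. An element of order $16$ is regular unipotent, and so fixes just one of them.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{simple}]
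By the classification, every nonabelian simple group is covered by Proposition \ref{LieType}, \ref{alternating} or \ref{sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda^G=m\chi$, then $\Ker\chi\leq\Ker\lambda$. So the property of being m.i, like that of being monomial, is unchanged when a character of a quotient is viewed as a character of $G$.

Suppose that $N$ has a nonabelian composition factor $S\notin\cE_p$. Choose a chief factor $Y/K\cong S^k$ of $G$ with $Y\leq N$. The group $G/C_G(Y/K)$ has trivial solvable radical, and its socle is the image of $Y$. By Theorem \ref{simple} and Proposition \ref{reduce}, it has a faithful irreducible character of $p'$-degree that is not m.i. This is a nonlinear member of $\Irr(G|N)$, a contradiction.

For the converse, the nonlinear irreducible characters of $\rL_2(7)$ of $3'$-degree have degrees $7$ and $8$. They are induced from linear characters of $\rS_4$ and $7{:}3$.

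For any other $S\in\cE_p$, let $G=\Aut(S)$, and suppose that $\chi\in\Irr_{p'}(G)$ is nonlinear and primitive. As $G/S$ is supersolvable, $\chi_S$ is irreducible by \cite[Theorem~6.22]{Isaacs}. In type $A$, every irreducible character of $\tS$ of $p'$-degree is semisimple. Hence $\chi_{\tS}=\chi_s$ for some noncentral $s$. By (F1), the multiset of eigenvalues of $s$ is invariant under inversion and under taking $p$th powers. For $s\in\SL_2$ and $p=3$, the eigenvalues must be the two primitive fourth roots of unity. For $s\in\SL_3$ and $p=2$, they must be the three cube roots of unity. In either case $s$ is conjugate to $sz$ for some $1\neq z\in Z(\bG^*)^F$. By (F2), $\chi_S$ is reducible, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{monomial}]
Suppose that $N$ has a nonabelian composition factor $S$ with $(S,p)\neq(\rL_2(7),3)$. As in the previous proof, we may assume that $N\cong S^k$ is the unique minimal normal subgroup of $G$. Identify $S$ with one of its factors, and put $A=\Aut_G(S)$. By Theorem \ref{main}, $S\in\cE_p$. By Propositions \ref{reduce} and \ref{defining}, $q_0=2$ if $p=2$.

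Choose a Sylow $p$-subgroup $P$ of $G$ such that $Q=N_P(S)$ is a Sylow $p$-subgroup of $N_G(S)$. Put $U=Q\cap S$ and $B=N_S(U)$. We select a $Q$-invariant $\theta\in\Irr_{p'}(S)$ as follows.

Let $S=\rL_2(q)$ with $q=3^f$. If $f$ is odd, take one of the two characters of degree $(q-1)/2$. If $f$ is even, let $d$ be its $3'$-part, and take $\theta=(\chi_s)_S$ with $s$ of order $3^d+1$. This character has degree $q-1$ and is fixed by the field automorphisms of $3$-power order. In both cases $\theta$ is cuspidal.

If $p=2$, let $s=\mathrm{diag}(\omega,1,\omega^{-1})$ with $\omega$ of order $3$. Then $(\chi_s)_S$ has three constituents, which are permuted by $\Aut(S)$. Let $\theta$ be one that is fixed by $Q$. For unitary $S$ it is cuspidal. For linear $S$, the characters of $B/U$ lying under $\chi_s$ are two characters $\xi,\xi^{-1}$ of order $3$. Diagonal automorphisms fix $\xi$, and $\sigma\in\Sigma$ raises it to the power $c(\sigma)$. As $q_0=2$, some element of $Q$ inverts $\xi$.

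We now use a construction from \cite[\S2]{GRS}. For each simple factor $S_i$ of $N$, Sylow's theorem shows that $N_P(S_i)$ fixes a $G$-conjugate of $\theta$ in $\Irr(S_i)$. Hence $N$ has a $P$-invariant irreducible character whose factors are all $G$-conjugate to $\theta$. It extends to $NP$ by \cite[Corollary~8.16]{Isaacs}, and so lies under some $\chi\in\Irr_{p'}(G)$.

By hypothesis, $\chi=\lambda^G$ for a linear character $\lambda$ of a subgroup $H$, and we may assume that $P\leq H$. Put $M=H\cap S\geq U$ and $\mu=\lambda_M$. Then $\mu$ is $Q$-invariant. By Mackey's formula, $\mu^S$ is a sum of $A$-conjugates of $\theta$. Thus $M<S$, and $O_p(M)\leq\Ker\mu$ by Lemma \ref{Op}. As a proper overgroup of $U$, the group $M$ lies in a proper parabolic subgroup. So either $O_p(M)=U$, or $S=\rL_3(q)$ and $U/O_2(M)$ lies in a perfect subgroup $\SL_2(q)$ of $M/O_2(M)$. In both cases $U\leq\Ker\mu$.

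Therefore $\theta$ is not cuspidal, and $S=\rL_3(4^f)$. The restriction $\mu_{M\cap B}$ has an odd number of extensions to characters of $B/U$, so one of them is $Q$-invariant. By Mackey's formula it lies under a constituent of $\mu^S$, and hence equals $\xi$ or $\xi^{-1}$. This is impossible, since some element of $Q$ inverts $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radical}]
Let $R$ be the solvable radical. If $R=G$, the principal character satisfies (i). Otherwise apply Theorem \ref{simple} and Proposition \ref{reduce} to $G/R$.

If $N$ is not solvable, the character in (i) lies in $\Irr(G|N)$, and $Z(G/R)=1$. Conversely, let $N$ be solvable, and let $\chi\in\Irr(G|N)$ satisfy $Z(G/\Ker\chi)=1$. Then $G/\Ker\chi$ has a noncentral abelian normal subgroup, so $\chi$ is imprimitive by Clifford's theorem.
\end{proof}

\end{document}
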